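\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sy}{Sy}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ndex}{index}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\soc}{soc}

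\begin{document}
\title[Veldkamp's theorem for algebraic Lie algebras]
{Veldkamp's theorem for algebraic Lie algebras: the converse and the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the algebraic Lie algebras $\g$ for which Veldkamp's description of the
center of the enveloping algebra holds after reduction modulo $p\gg0$. They are exactly
those for which $\Sym(\g)^{\g}$ is generated by $\ndex(\g)$ elements whose differentials
are independent in codimension one. For an arbitrary algebraic $\g$ we describe the center
as the reflexive hull of a module spanned by monomials in semi-invariants, and we construct
an equivariant symmetrization map that is linear over the $p$-center.

As applications, we decide when the $p$-center and the Harish-Chandra center generate the
center, provided that $\Sym(\g)^{\g}$ is a complete intersection, and we prove Braun's
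conjecture on nilpotent Lie algebras in large characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected linear algebraic group over $\C$ with Lie algebra $\g$. Choose a
finitely generated ring $S\subset\C$ over which $G$ has a smooth model with connected
fibers and with free Lie algebra $\g_S$. By a \emph{base change} we mean a homomorphism
$S\to\kk$ to an algebraically closed field of characteristic $p>0$. The center $Z$ of
$U(\g_\kk)$ contains the $p$-center $Z_p$, generated by the elements $x^p-x^{[p]}$ with
$x\in\g_\kk$. It also contains the Harish-Chandra center $Z_{\HC}$, the $\kk$-span of the
image of $Z(U(\g_S))$. Note that $Z_{\HC}\subset U(\g_\kk)^{G_\kk}$.

We allow $S$ to be replaced by a larger finitely generated subring of $\C$ depending only
on $G$, and ``for $p\gg0$'' means for all base changes of such a ring. This discards only
base changes over a proper closed subset of the original $\spec S$. In particular it
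discards only finitely many primes if $G$ is defined over a number field.

For semisimple $\g$, Veldkamp \cite{V} proved that $Z$ is a free $Z_p$-module with a basis
in $Z_{\HC}$. Tikaradze \cite{T} extended this, for $p\gg0$, to all $\g$ such that
$\Sym(\g)$ has no nontrivial semi-invariants and $\Sym(\g)^\g$ is a polynomial algebra.
Our main result gives the exact range of validity of Veldkamp's theorem.

\begin{theorem}\label{center}
Let $\g$ be any algebraic Lie algebra and put $n=\ndex(\g)$. For $S$ large enough the
following are equivalent.
\begin{enumerate}
\item There are homogeneous $f_1,\dots,f_n\in\Sym(\g)^\g$ whose differentials are linearly
independent outside a subset of codimension $\geq2$ in $\g^*$.
\item For every base change, $Z$ is a free $Z_p$-module with a basis in $Z_{\HC}$.
\item For at least one base change, $Z$ is a free $Z_p$-module and is generated as an
algebra by $Z_p$ and $U(\g_\kk)^{G_\kk}$.
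\end{enumerate}
Suppose that they hold, and let $g_i$ be the symmetrization of $f_i$. Then
$\Sym(\g)^\g=\C[f_1,\dots,f_n]$, the monomials
$g^\alpha=g_1^{\alpha_1}\cdots g_n^{\alpha_n}$ with $0\leq\alpha_i<p$ form a basis of $Z$
over $Z_p$, the ring $Z$ is a complete intersection, and
$$Z\cong Z_p\otimes_{Z_p\cap Z_{\HC}}Z_{\HC},\qquad
Z_{\HC}=U(\g_\kk)^{G_\kk}=\kk[g_1,\dots,g_n].$$
If $\Sym(\g)$ has no nontrivial semi-invariants, then {\rm(1)} holds if and only if
$\Sym(\g)^\g$ is a polynomial algebra.
\end{theorem}

The implication (1)$\Rightarrow$(2) comes from Skryabin's theorem \cite[Theorem 5.4]{Sk}
and the argument of \cite{T}. The new part is the converse. It assumes nothing about
$\Sym(\g)^\g$, not even finite generation. In particular, for the algebras without
semi-invariants considered in \cite{T}, polynomiality is necessary as well as sufficient.

\begin{remark}\label{solvable}
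Let $a,b$ be nonzero integers and let $\g$ have basis $x,y,z$ with $[z,x]=ax$, $[z,y]=by$,
$[x,y]=0$. Its index is $1$. For $(a,b)=(1,-1)$ the invariant $xy$ satisfies (1), although
$x$ and $y$ are nontrivial semi-invariants. For $(a,b)=(1,-2)$ we have
$\Sym(\g)^\g=\C[x^2y]$, but (1) fails along $x=0$. So the absence of semi-invariants is
not necessary, and polynomiality alone is not sufficient.
\end{remark}

The converse depends on the following comparison between $U(\g_\kk)$ and $\Sym(\g_\kk)$,
which holds for every $G$.

\begin{theorem}\label{sym}
For $p\gg0$ there is a $G_\kk$-equivariant filtered linear isomorphism
$\beta:\Sym(\g_\kk)\to U(\g_\kk)$ with $\Gr\beta=\mathrm{id}$ and
$$\beta(x^pf)=(x^p-x^{[p]})\,\beta(f),\qquad x\in\g_\kk,\quad f\in\Sym(\g_\kk).$$
In particular $\Gr Z=\Sym(\g_\kk)^{\g_\kk}$, and $Z\cong\Sym(\g_\kk)^{\g_\kk}$ as
$G_\kk$-equivariant modules over $Z_p\cong\Sym(\g_\kk)^p$.
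\end{theorem}

Friedlander and Parshall \cite{FP} obtained an equivariant filtered isomorphism assuming
that $\g_\kk$ has an invariant complement in $U(\g_\kk)$. For reductive groups and certain
centralizers, such comparisons appear in \cite[\S6]{PS}, \cite[\S1.4]{Ta} and \cite{To}.
What we need is that $G$ is arbitrary and that $\beta$ is linear over the $p$-center.

When (1) fails, the center can still be described in terms of characteristic zero data.
Let $X(G)$ be the character group of $G$, and let $\Sy(\g)\subset\Sym(\g)$ be the
semi-center, that is, the span of all semi-invariants.

\begin{theorem}\label{general}
Let $\g$ be any algebraic Lie algebra. There are homogeneous semi-invariants
$f_1,\dots,f_m\in\Sym(\g)$, with weights $\lambda_i\in X(G)$ and symmetrizations $g_i$,
such that the following holds for $p\gg0$. Let $Z'$ be the $Z_p$-span of
$$\mathcal B=\Big\{g_1^{\alpha_1}\cdots g_m^{\alpha_m}:\ 0\leq\alpha_i<p,\ \
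\sum_i\alpha_i\lambda_i\in pX(G)\Big\}.$$
Then $Z'\subset Z$, and $Z/Z'$ is supported in codimension $\geq2$ in $\spec Z_p$. Thus
$Z$ is the reflexive hull of $Z'$.

If $\Sy(\g)$ is a polynomial algebra, one can take the $f_i$ to be free generators of it.
Then $Z$ is a free $Z_p$-module with basis $\mathcal B$.
\end{theorem}

The first part refines the description of $\Frac(Z)$ in the appendix to \cite{MST}, which
is recalled in \cite[Theorem 2.1]{T}. The second part removes the hypothesis on
semi-invariants from the basis theorem of \cite{T}.

\begin{remark}
In Remark \ref{solvable} we have $\Sy(\g)=\C[x,y]$. Hence $Z$ has the basis $x^iy^j$,
where $0\leq i,j<p$ and $p\mid ai+bj$. For $a,b>0$ these are the counterexamples of
\cite[Remark 1.1]{T}. The second part of Theorem \ref{general} also applies to all
biparabolic subalgebras of simple Lie algebras of types $A$ and $C$, whose semi-centers are
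polynomial by \cite{Jo}. Borel subalgebras in type $A$ were treated in \cite{BS2}.
\end{remark}

Next we turn to the question that motivates \cite{T}: when is $Z=Z_pZ_{\HC}$? Here no
freeness is assumed.

\begin{theorem}\label{generation}
Assume that $\Sym(\g)^\g$ is a finitely generated complete intersection, or that $\Sy(\g)$
is a polynomial algebra. For $S$ large enough, $Z=Z_pZ_{\HC}$ holds for some base change
if and only if the conditions of Theorem \ref{center} hold.
\end{theorem}

For example, let $\g$ be the five-dimensional filiform algebra with $[x_1,x_i]=x_{i+1}$
for $i=2,3,4$. Then $\Sym(\g)^\g$ is the ring of covariants of the binary cubic, a singular
hypersurface. So $Z\neq Z_pZ_{\HC}$ for all $p\gg0$, although $\g$ is nilpotent
(compare the computations in \cite{LS}). This shows that $Z/Z'$ in Theorem \ref{general}
can be nonzero for every choice of the $f_i$.

We have not been able to remove the assumption in Theorem \ref{generation}. By
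Theorem \ref{center}, what is missing is exactly the following statement.

\begin{conjecture}
If $p\gg0$ and $Z=Z_pZ_{\HC}$, then $Z$ is a free $Z_p$-module.
\end{conjecture}

Finally, Braun conjectured that for a nilpotent Lie algebra in characteristic $p$ the
center of the enveloping algebra is isomorphic to the algebra of symmetric invariants.
This is known for nilradicals of classical Borel subalgebras \cite{BS1}, and in dimension
at most six when $p$ is at least the nilpotency class \cite{LS}. We prove it for every
nilpotent $\g$ in large characteristic.

\begin{theorem}\label{dixmier}
Let $\g$ be a finite dimensional complex nilpotent Lie algebra. For $p\gg0$ there is an
isomorphism of $\kk$-algebras $\Sym(\g_\kk)^{\g_\kk}\cong Z(U(\g_\kk))$.
\end{theorem}

\section{Symmetrization in large characteristic}

Following \cite[Definition 1.8.1]{KV}, a \emph{quasi-logarithm} is a morphism $c:G\to\g$,
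equivariant for conjugation, with $c(e)=0$ and $dc_e=\mathrm{id}$. Such maps are known for
reductive groups and their Borel subgroups (see \cite{KV}, \cite[\S4]{FN}). We need them
in general.

\begin{prop}\label{qlog}
Every connected linear algebraic group $G$ over $\C$ has a quasi-logarithm.
\end{prop}

\begin{proof}
Embed $G$ in $SL_m$. Let $P=\C[s_1,\dots,s_m]$ and $\m=(s_1,\dots,s_m)$, and let $\hat P$
be the $\m$-adic completion. Map $P$ to $\C[G]$ by writing
$$\det(X-(\gamma-1))=X^m+s_1(\gamma)X^{m-1}+\dots+s_m(\gamma),\qquad\gamma\in G.$$
Weierstrass division in $\hat P[[X]]$ gives $a=(a_0,\dots,a_{m-1})\in\hat P^m$ such that
\begin{equation}\label{weier}
\log(1+X)\equiv\sum_{j<m}a_jX^j\pmod{X^m+s_1X^{m-1}+\dots+s_m}.
\end{equation}
For $b\in P^m$ define an equivariant morphism $c_b:G\to\mathfrak{gl}_m$ by
$$c_b(\gamma)=\sum_{j<m}b_j(s(\gamma))(\gamma-1)^j.$$
We will approximate $a$ by an element $b$ for which $c_b$ takes values in $\g$.

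Let $T$ be a maximal torus. Its centralizer is $C=T\times C_u$ with $C_u$ unipotent, and
the conjugates of $C$ are dense in $G$ \cite[\S\S11--12]{Bo}. For $t\in T$ and $u\in C_u$
we have $s(tu)=s(t)$. Restricting $c_b$ to $C$ and reducing modulo $\g$ therefore gives a
$P$-linear map
$$\Phi:P^m\to\C[T]\otimes\C[C_u]\otimes(\mathfrak{gl}_m/\g),$$
where $P$ acts on the first factor of the target. The weights of $T$ on $\C^m$ generate
$\C[T]$ and are integral over $P$. Also $e$ is the only point of $T$ above $\m$. Hence
$\C[T]\otimes_P\hat P=\hat\OO_{T,e}$.

Regard $t$ and $u$ as commuting matrices over $\hat\OO_{T,e}\otimes\C[C_u]$. They generate
a finite $\hat\OO_{T,e}$-algebra in which $t-1$ is topologically nilpotent and $u-1$ is
nilpotent. So we may substitute $X=tu-1$ in \eqref{weier}. By the Cayley--Hamilton theorem,
$$\sum_ja_j(s(t))(tu-1)^j=\log(tu)=\log t+\log u.$$
Here $\log t\in\hat\OO_{T,e}\otimes\Lie T$ and $\log u\in\C[C_u]\otimes\Lie C_u$. Thus $a$
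lies in the kernel of $\Phi\otimes_P\hat P$. By flatness this kernel is
$\hat P\cdot\ker\Phi$, so there is $b\in\ker\Phi$ with $b\equiv a$ modulo $\m^2$.

Now $c_b(C)\subset\g$, and hence $c_b(G)\subset\g$ by equivariance and density. Over
$\hat\OO_{G,e}$, formula \eqref{weier} gives
$\sum_j a_j(s(\gamma))(\gamma-1)^j=\log\gamma$. Since the $s_i$ vanish at $e$, the map
$c_b$ agrees with $\log$ to first order at $e$. So $c_b$ is a quasi-logarithm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Enlarge $S$ so that a quasi-logarithm $c$ is defined over $S$. Let $G^\circ\subset G_S$ be
the open subscheme on which $c$ is \'etale. It contains the identity section and is stable
under conjugation. Let $D$ be the ring of crystalline differential operators on $G^\circ$
over $S$ \cite[\S1.2]{BMR}. Viewing $\g_S$ as the left invariant vector fields, we have
$D=\OO(G^\circ)\otimes_S U(\g_S)$. Define
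$$\ev:D\to U(\g_S),\qquad \ev(a\otimes u)=a(e)u.$$
Then $\ev(adu)=a(e)\ev(d)u$ for $a\in\OO(G^\circ)$, $d\in D$ and $u\in U(\g_S)$.

For $x\in\g_S$, let $\partial_x$ be the pullback to $G^\circ$ of the constant vector field
$x$ on $\g_S$. These fields commute, so $x\mapsto\partial_x$ extends to an algebra
homomorphism $f\mapsto\partial_f$ from $\Sym(\g_S)$ to $D$. Put
$$\beta(f)=\ev(\partial_f).$$
The value of $\partial_x$ at $e$ is $x$. Hence $\beta$ is filtered with
$\Gr\beta=\mathrm{id}$, and so it is bijective. The construction commutes with extension
of scalars to $\C$ and to $\kk$. Over either field, conjugation by $\gamma$ fixes $e$, acts
on left invariant fields by $\mathrm{Ad}\,\gamma$, and takes $\partial_x$ to
$\partial_{\mathrm{Ad}(\gamma)x}$. So $\beta$ commutes with the action of the group, and
therefore with that of its Lie algebra.

Now work over $\kk$. For a vector field $\xi$ put $\iota(\xi)=\xi^p-\xi^{[p]}\in D$, where
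$\xi^{[p]}$ is the $p$-th power of $\xi$ as a derivation. The map $\iota$ is additive, has
central values, and satisfies $\iota(a\xi)=a^p\iota(\xi)$ \cite[\S1.3]{BMR}. The derivation
$\partial_x^{[p]}$ kills the \'etale coordinates given by $c$, so it is zero. Choose a basis
$x_i$ of $\g_\kk$ and write $\partial_x=\sum a_ix_i$. Then $x=\sum a_i(e)x_i$ and
$$\partial_{x^pf}=\iota(\partial_x)\,\partial_f
=\sum_ia_i^p\,\partial_f\,(x_i^p-x_i^{[p]}).$$
Applying $\ev$ gives $\beta(x^pf)=\beta(f)(x^p-x^{[p]})$, as required. Taking
$\g_\kk$-invariants gives the remaining assertions.
\end{proof}

Since $\beta$ is defined over $S$, it maps $\Sym(\g_S)^{\g_S}$ onto $Z(U(\g_S))$. Hence
$\beta^{-1}(Z_{\HC})$ is the $\kk$-span of the image of $\Sym(\g_S)^{\g_S}$.

\section{Infinitesimal invariants}

In this section $H$ is a connected linear algebraic group over an algebraically closed
field, with Lie algebra $\h$, acting linearly on a vector space $V$ of dimension $N$. Let
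$A$ be the ring of polynomial functions on $V$, and put
$$K=\Frac(A),\quad R=A^\h,\quad \OO=A^H,\quad r=\max_{v\in V}\dim\h v,\quad n=N-r.$$
The differentials of elements of $R$ span a space of dimension at most $n$ at every point.
We say that a subset of $R$ \emph{satisfies} (J) if the differentials of its elements span
a space of dimension $n$ at all points outside a closed subset of codimension $\geq2$.

For finitely many homogeneous polynomials, the locus where this span has dimension less
than $n$ is a closed cone. By semicontinuity of fiber dimension, the condition that it have
codimension $\geq2$ is open in families. This includes families of mixed characteristic.

In characteristic $p$ we identify $\spec A$ with $\spec A^p$. The $A^p$-module $R$ is the
kernel of a map between finite free modules, so it is reflexive. As a ring, $R=A\cap K^\h$
is normal.

\begin{lemma}\label{local}
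Suppose that the characteristic is $p>0$. Then $R$ has rank $p^n$ over $A^p$, and the
following hold.
\begin{enumerate}
\item[(a)] If the differentials of $f_1,\dots,f_n\in R$ are independent at a prime $\pp$,
then the monomials $f^\alpha$, $0\leq\alpha_i<p$, form a basis of $R_\pp$ over $A_\pp^p$.
\item[(b)] $R$ satisfies {\rm(J)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The $K$-span of the image of $\h$ in $\mathrm{Der}(K)$ has dimension $r$, and it is closed
under commutators and $p$-th powers. Jacobson's Galois correspondence \cite{Ja} gives
$[K:K^\h]=p^r$. Since $K^\h=K^pR$ and $[K:K^p]=p^N$, the rank of $R$ is $p^n$.

(a) Add $r$ linear functions to the $f_i$ to get $N$ functions with independent
differentials at $\pp$. Their monomials with exponents less than $p$ form a basis of
$A_\pp$ over $A^p_\pp$. So the $f^\alpha$ span a direct summand of $A_\pp$ of rank $p^n$.
It is contained in $R_\pp$, which has the same rank, so the two are equal.

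(b) Let $\pp$ have height one. Then $R_\pp\subset A_\pp$ is a finite extension of discrete
valuation rings of degree $p^r$, and $A_\pp^p\subset R_\pp$. So the ramification index is
$1$ or $p$, and the residue extension has exponent at most one. Its degree is $p^r$ or
$p^{r-1}$, so it is generated by $r$ or $r-1$ elements respectively. Lift these elements,
and in the second case add a uniformizer. By Nakayama's lemma we obtain $r$ generators of
the $R_\pp$-algebra $A_\pp$. Thus $\Omega_{A_\pp/R_\pp}$ is generated by $r$ elements, so
$dR$ spans a space of dimension at least $N-r$ at $\pp$.
\end{proof}

The implication (a)$\Rightarrow$(b) below, with the explicit basis, is a case of
\cite[Theorem 5.4]{Sk}. We include its short proof along with that of the converse.

\begin{prop}\label{kunz}
In characteristic $p>0$ the following are equivalent.
\begin{enumerate}
\item[(a)] There are homogeneous $f_1,\dots,f_n\in\OO$ satisfying {\rm(J)}.
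\item[(b)] $R$ is a free $A^p$-module and $R=A^p\OO$.
\end{enumerate}
In this case the $f^\alpha$, $0\leq\alpha_i<p$, form a basis of $R$ over $A^p$, we have
$\OO=\kk[f_1,\dots,f_n]$, and $\sum\deg f_i\leq N$.
\end{prop}

\begin{proof}
We first make an observation. Suppose that $R$ has an $A^p$-basis $e_j$ contained in $\OO$.
If $\sum a_j^pe_j$ is $H$-invariant, then every $a_j$ is $H$-invariant, by uniqueness of
the coefficients. Hence
\begin{equation}\label{descent}
\OO=\bigoplus_j\OO^pe_j.
\end{equation}

Assume (a). By Lemma \ref{local}(a), the $f^\alpha$ span a free submodule that agrees with
$R$ in codimension one. Both modules are reflexive, so they are equal. This proves (b).
Induction on the degree in \eqref{descent} gives $\OO=\kk[f_1,\dots,f_n]$.

To bound the degrees, choose $r$ generically independent vector fields coming from $\h$.
Contract a constant volume form on $V$ with them. The result is a nonzero $n$-form $\eta$
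whose coefficients have degree $r$. Both $\eta$ and $\omega=df_1\wedge\dots\wedge df_n$
span the top exterior power of the annihilator of $K\h$, so $\eta=a\omega$ with $a\in K$.
By (J) the coefficients of $\omega$ have no common factor, so $a\in A$. Therefore
$\sum(\deg f_i-1)\leq r$.

Assume (b). By the graded Nakayama lemma, $R$ has a basis of $p^n$ homogeneous elements
$e_j\in\OO$. Let $\OO_+$ be the ideal of $\OO$ spanned by its homogeneous elements of
positive degree. By \eqref{descent}, the $e_j$ of positive degree span $\OO_+/\OO_+^2$, so
$\OO$ is finitely generated. Also by \eqref{descent}, $\OO$ is free of rank $p^n$ over
$\OO^p$. By Kunz's theorem \cite{Ku}, a reduced noetherian ring that is flat over its
subring of $p$-th powers is regular. Being connected graded, $\OO$ is thus a polynomial
algebra on homogeneous generators $f_i$. Their number is $n$ because the rank is $p^n$.
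Finally $R=A^p[f_1,\dots,f_n]$, so $dR\subset\sum A\,df_i$. The $f_i$ therefore satisfy
(J) by Lemma \ref{local}(b).
\end{proof}

The next lemma is known when $\OO$ is finitely generated (see \cite[Proposition 5.2]{JS}
and \cite[Proposition 3.1]{T}). We need it without that assumption.

\begin{lemma}\label{codim2}
Suppose that the ground field is $\C$ and that every $H$-semi-invariant in $A$ is
invariant. Then $\OO$ has transcendence degree $n$, and some finite subset of $\OO$
satisfies {\rm(J)}.
\end{lemma}

\begin{proof}
If an element of $K^H$ is written in lowest terms, its numerator and denominator are
semi-invariant, hence invariant. So $K^H=\Frac(\OO)$, and this field has transcendence
degree $n$ by Rosenlicht's theorem. Choose $n$ algebraically independent elements of $\OO$.
The locus where their differentials are dependent is a proper closed $H$-stable subset.
It suffices to treat each of its finitely many components $E$ of codimension one.

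Since $H$ is connected, $E$ is $H$-stable. So its irreducible equation $h$ lies in $\OO$.
Restrict the valuation of $E$ to $K^H$, and let $\kappa$ be the residue field of the
restriction. Writing elements in lowest terms, we see that $\kappa$ is the fraction field
of $\OO|_E$. The transcendence degree of $\C(E)$ over $\kappa$ is at most that of $K$ over
$K^H$, which is $N-n$. Hence $\kappa$ has transcendence degree at least $n-1$. Choose
$u_2,\dots,u_n\in\OO$ whose restrictions to $E$ are algebraically independent. Then
$dh,du_2,\dots,du_n$ are independent at a general point of $E$.
\end{proof}

\section{The proofs of Theorems \ref{center} and \ref{general}}

From now on we put
$$N=\dim\g,\qquad A=\Sym(\g_\kk)=\kk[\g_\kk^*],\qquad R=A^{\g_\kk}.$$
We take $S$ large enough that Theorem \ref{sym} holds and that $\ndex(\g_\kk)=\ndex(\g)=n$
for all base changes.

\begin{proof}[Proof of Theorem \ref{center}]
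Assume (1). Enlarge $S$ so that the $f_i$ and $g_i$ are defined over $S$ and all reductions
of $f_1,\dots,f_n$ satisfy (J). Proposition \ref{kunz} gives
$$R=\bigoplus_{0\leq\alpha_i<p}A^pf^\alpha,\qquad A^{G_\kk}=\kk[f_1,\dots,f_n].$$
The symbol of $g^\alpha$ is $f^\alpha$. Moreover $\Gr Z_p=A^p$, $\Gr Z=R$ and
$\Gr U(\g_\kk)^{G_\kk}=A^{G_\kk}$. It follows that the $g^\alpha$ form a $Z_p$-basis of $Z$
and that $U(\g_\kk)^{G_\kk}=\kk[g_1,\dots,g_n]=Z_{\HC}$. This proves (2).

We check the additional assertions. The ring $Z_p\cap Z_{\HC}=Z_p^{G_\kk}$ is isomorphic,
through $\beta$, to $(A^{G_\kk})^p$. So it is a polynomial algebra $\kk[u_1,\dots,u_n]$.
As in \eqref{descent}, the $g^\alpha$ form a basis of $Z_{\HC}$ over it. This gives the
tensor product decomposition. Writing $u_i=q_i(g_1,\dots,g_n)$, we obtain
$$Z\cong Z_p[t_1,\dots,t_n]/(u_1-q_1(t),\dots,u_n-q_n(t)).$$
Since $\dim Z=\dim Z_p$, this is a complete intersection.

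Given a degree $d$, choose a base change with $p>d$. The dimension of a kernel can only
increase under specialization, so
$$\dim_\C\Sym^d(\g)^\g\leq\dim_\kk R_d=\dim_\kk\kk[f_1,\dots,f_n]_d
=\dim_\C\C[f_1,\dots,f_n]_d.$$
Hence $\Sym(\g)^\g=\C[f_1,\dots,f_n]$.

Clearly (2) implies (3). To prove that (3) implies (1), we first localize $S$ so that the
following holds for each $d\leq N$: the module $I_d=\Sym^d(\g_S)^{\g_S}$ is free, and
$I_d\otimes_S\kk=R_d$ for every base change. This is possible because $I_d$ is the kernel
of a map of finite free $S$-modules, and only finitely many $d$ are involved.

Now take a base change as in (3). Applying $\beta^{-1}$, we find that $R$ is free over
$A^p$ and that $R=A^pA^{G_\kk}$. By Proposition \ref{kunz} there are homogeneous
$f_1,\dots,f_n\in R$ satisfying (J), with degrees $d_i\leq N$. They define a $\kk$-point of
the affine space over $S$ attached to $I_{d_1}\oplus\dots\oplus I_{d_n}$. The tuples
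satisfying (J) form an open subset of this irreducible scheme, and we have just shown that
it is nonempty. Hence it meets the generic fiber, and so it has a $\C$-point over the
inclusion $S\subset\C$. This is (1).

Finally, suppose that there are no nontrivial semi-invariants and that $\Sym(\g)^\g$ is
polynomial. By Lemma \ref{codim2} it has $n$ homogeneous generators, and these satisfy (J).
Thus (1) holds. The opposite implication was proved above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $H\subset G$ be generated by the derived subgroup and the unipotent radical. Then $H$
is connected and has no nontrivial characters. The quotient $T=G/H$ is a torus with
character group $X(G)$, and $\Sy(\g)=\Sym(\g)^H$.

Apply Lemma \ref{codim2} to $H$ acting on $\g^*$, and decompose the resulting elements by
degree and weight. We obtain homogeneous semi-invariants $f_1,\dots,f_m$ satisfying (J) for
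$H$. Enlarge $S$ so that $H$, $T$, the $f_i$ and the $g_i$ are defined over $S$, the map
$G_S\to T_S$ is smooth, and all reductions of the $f_i$ satisfy (J) for $H_\kk$.

By Lemma \ref{local}(a), the $A^p$-span of the $f^\alpha$, $0\leq\alpha_i<p$, agrees with
$A^{\h_\kk}$ in codimension one. The Lie algebra $\g_\kk$ acts on $A^pf^\alpha$ by the
differential of the character $\sum\alpha_i\lambda_i$. Since $\g_\kk\to\Lie T_\kk$ is
surjective, this differential is zero exactly when $\sum\alpha_i\lambda_i\in pX(G)$. Let
$M$ be the $A^p$-span of the $f^\alpha$ with this property. Taking $\g_\kk$-invariants
commutes with localization over $A^p$. Hence $M\subset R$, with equality in codimension
one.

The element $g^\alpha$ has the same weight as $f^\alpha$, so $\mathcal B\subset Z$. Also
$M\subset\Gr Z'\subset\Gr Z=R$. Thus $\Gr(Z/Z')$ is a quotient of $R/M$, and the support of
$Z/Z'$ has dimension at most $N-2$. By Theorem \ref{sym} the $Z_p$-module $Z$ is reflexive,
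so it is the reflexive hull of $Z'$.

Suppose that $\Sy(\g)$ is polynomial. A basis of homogeneous weight vectors in a graded
$T$-stable complement to $\Sy(\g)_+^2$ in $\Sy(\g)_+$ is a system of free generators. These
satisfy (J) for $H$ by Lemma \ref{codim2}, so we may take them as the $f_i$. By
Proposition \ref{kunz}, the $f^\alpha$ then form a basis of $A^{\h_\kk}$ over $A^p$. Taking
$\g_\kk$-invariants, those with $\sum\alpha_i\lambda_i\in pX(G)$ form a basis of $R$.
Therefore $\mathcal B$ is a basis of $Z$.
\end{proof}

\section{Applications to generation and to Braun's conjecture}

The next proof uses a form of the rigidity of Frobenius over complete intersections
\cite{AM}. We give a direct argument.

\begin{proof}[Proof of Theorem \ref{generation}]
By Theorem \ref{center}, it suffices to show that $Z=Z_pZ_{\HC}$ forces $Z$ to be free over
$Z_p$. If $\Sy(\g)$ is polynomial, freeness is part of Theorem \ref{general}. So assume
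that
$$\Sym(\g)^\g=\C[f_1,\dots,f_m]\cong\C[y_1,\dots,y_m]/(q_1,\dots,q_s)$$
has dimension $m-s$. This ring is normal, and $m-s\leq n$.

Enlarge $S$ so that this presentation is defined over $S$ and so that, for every base
change, $Y=\spec\kk[y]/(q)$ is a normal variety of dimension $m-s$. By generic freeness
\cite[Lemma 8.1]{HR} we may also assume that $\Sym(\g_S)/S[f_1,\dots,f_m]$ is $S$-free.
Then $\Sym(\g_S)^{\g_S}=S[f_1,\dots,f_m]$.

Suppose that $Z=Z_pZ_{\HC}$. Applying $\beta^{-1}$ gives $R=A^p[f_1,\dots,f_m]$. We must
show that $R$ is free over $A^p$.

Let $\pi:\g_\kk^*\to Y$ be the map given by the $f_i$. By Lemma \ref{local}(b), $d\pi_v$
has rank $n$ for all $v$ outside a closed subset of codimension $\geq2$. For such a point
$v$, choose an $n$-dimensional affine subspace $L$ through $v$ on which $d\pi_v$ is
injective. Then $\hat\OO_{Y,\pi(v)}\to\hat\OO_{L,v}$ is surjective. Its source is a domain
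of dimension at most $n$, because $Y$ is normal. So the map is an isomorphism. Hence
$m-s=n$, and $Y$ is smooth at $\pi(v)$.

Put $P=\kk[y_1,\dots,y_m]$ and
$$B=A^p\otimes_{P^p}P=A^p[y_1,\dots,y_m]/(y_1^p-f_1^p,\dots,y_m^p-f_m^p).$$
This is a finite free $A^p$-module. The map $y_i\mapsto f_i$ is a surjection $B\to R$ that
kills the $q_j$. We have $q_j^p=0$ in $B$, so $t_j\mapsto q_j$ makes $B$ a module over
$$\Lambda=\kk[t_1,\dots,t_s]/(t_1^p,\dots,t_s^p).$$
The socle of $\Lambda$ is spanned by $u=(t_1\cdots t_s)^{p-1}$. Write $\soc B$ for the
common kernel of the $q_j$ on $B$. It is a reflexive $A^p$-module.

Let $\pp$ be a prime of $A^p$ of height at most one. Since $Y$ is smooth at $\pi(\pp)$,
the $q_j$ together with $n$ of the $y_i$ have independent differentials there. They
therefore form a $p$-basis of the corresponding localization of $P$. Hence $B_\pp$ is free
of rank $p^n$ over $A^p_\pp\otimes_\kk\Lambda$. Comparing ranks gives $B_\pp/(q)=R_\pp$,
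and multiplication by $u$ identifies this module with $(\soc B)_\pp$.

As $B$ is torsion free over $A^p$, it follows that $u$ kills the kernel of $B\to R$. So
multiplication by $u$ induces a map $R\to\soc B$ with image $uB$. This map is an
isomorphism in codimension one between reflexive modules, hence an isomorphism. Thus
$$\soc B=uB\cong R.$$

We deduce that $B$ is free over $\Lambda$. Choose $b_i\in B$ such that the $ub_i$ form a
$\kk$-basis of $uB$. The map $\bigoplus_i\Lambda\to B$ defined by the $b_i$ is injective on
the socle, hence injective. It splits because $\Lambda$ is a self-injective artinian ring.
The complement has zero socle, so it is zero.

A composition series of $\Lambda$ now gives a finite filtration of $B$ by $A^p$-submodules.
Its smallest nonzero term is $uB$, and all its quotients are isomorphic to
$B/(q)\cong uB\cong R$. Let $\delta$ be the depth of $R$ at the graded maximal ideal $\m$
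of $A^p$. The filtration gives $H^{\delta-1}_\m(B/uB)=0$. So the nonzero module
$H^\delta_\m(R)$ embeds in $H^\delta_\m(B)$. Since $B$ is free over $A^p$, we get
$\delta=N$. Thus the graded $A^p$-module $R$ is maximal Cohen--Macaulay, and therefore
free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dixmier}]
Let $G$ be the unipotent group with Lie algebra $\g$, and construct $\beta$ from the
quasi-logarithm $c=\log$. Over $\C$, the distribution $\beta(x^j)$ sends a function
$\varphi$ to $(d/dt)^j\varphi(\exp tx)|_{t=0}$. So $\beta(x^j)=x^j$, and $\beta$ is the
usual symmetrization map. By Dixmier's theorem \cite[Proposition 4.8.12]{D}, for nilpotent
$\g$ this map is multiplicative on $\Sym(\g)^\g$.

Let $\OO_0\subset R$ be the $\kk$-span of the image of $\Sym(\g_S)^{\g_S}$. Since $\beta$
is defined over $S$, it is multiplicative on $\OO_0$. By Theorem \ref{sym} it is then
multiplicative on $A^p\OO_0$. By Lemmas \ref{codim2} and \ref{local}(a), the module
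$R/A^p\OO_0$ is torsion over $A^p$ for $p\gg0$. Given $a,b\in R$, choose a nonzero
$h\in A^p$ with $ha,hb\in A^p\OO_0$. Then
$$\beta(h)^2\beta(ab)=\beta(ha\cdot hb)=\beta(ha)\beta(hb)=\beta(h)^2\beta(a)\beta(b).$$
As $U(\g_\kk)$ is a domain, $\beta(ab)=\beta(a)\beta(b)$. Hence the bijection
$\beta:R\to Z$ is an isomorphism of algebras.
\end{proof}

\end{document}
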